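\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}
\newtheorem*{mthmc}{Theorem~C}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\cob}{\rightsquigarrow}
\def \x {\times}

\begin{document}

\title[Symplectic $4$-manifolds of bounded degree]
{Symplectic $4$-manifolds of bounded degree with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a closed symplectic $4$-manifold whose symplectic class is Poincar\'e dual to a symplectic surface of genus $5$ and square $1$, and of an exact filling of one fixed contact $3$-manifold. For every $k$, we also construct an integral symplectic $4$-manifold with $[\omega]^2=1$, $K\cdot[\omega]=7$ and finite fundamental group, in which no symplectic surface is dual to any of $[\omega],2[\omega],\ldots,k[\omega]$. Thus the two numbers that confine a polarized complex surface to a bounded family control neither the fundamental group of a symplectic $4$-manifold nor the multiple of $[\omega]$ needed in Donaldson's theorems. The proofs combine arbitrarily long positive Dehn twist factorizations with Liouville handles whose cores are $3$-manifolds.
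\end{abstract}

\maketitle

\section{Introduction}

We write $\Sigma_g^n$ for the compact oriented surface of genus $g$ with $n$ boundary circles, $\Gamma_g^n$ for its mapping class group relative to the boundary, and $t_c$ for the right-handed Dehn twist about a curve $c$. The open book with page $\Sigma_g^n$ whose monodromy is the boundary multitwist $\Delta=t_{\delta_1}\cdots t_{\delta_n}$ supports a contact $3$-manifold $Y_{g,n}$. A closed connected symplectic $4$-manifold $(X,\omega)$ is \emph{integral} if $\omega$ has integer periods. In that case we call the pair of integers
\[ \big(\,[\omega]^2,\ K\cdot[\omega]\,\big) \]
its \emph{degree}, where $K$ is the canonical class. If $[\omega]$ is Poincar\'e dual to a connected symplectic surface of genus $g$ and square $n$, then the degree is $(n,2g-2-n)$, and the complement of a neighborhood of the surface is an exact filling of $Y_{g,n}$. A positive factorization of $\Delta$ gives such a manifold, the surface being a fiber of the corresponding Lefschetz pencil.

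For complex surfaces the degree controls everything. By the theorem of Koll\'ar and Matsusaka \cite{KM}, smooth polarized surfaces $(X,L)$ with given $L^2$ and $K\cdot L$ form a bounded family. So they have finitely many diffeomorphism types, and $kL$ is very ample for some $k$ that depends only on these two numbers. Baykur and Van Horn-Morris \cite{BV2} discovered that the degree of a symplectic $4$-manifold does not bound its Euler characteristic. After further work of Dalyan, Korkmaz and Pamuk \cite{DKP}, Baykur, Monden and Van Horn-Morris \cite{BMV} showed that $\Delta$ has arbitrarily long positive factorizations along nonseparating curves exactly when $n\leq 2g-4$.

In those examples only the second Betti number grows. The fundamental group of a genus-$g$ pencil is generated by $2g$ elements, and that of a Stein filling is a quotient of the fundamental group of its boundary. The examples also carry a pencil in the class dual to $[\omega]$ by construction. Two basic questions about uniform topology therefore remain:

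\smallskip
\noindent \textbf{Q1} \textit{Does the degree of an integral symplectic $4$-manifold restrict its fundamental group, or at least its first Betti number? Does a contact $3$-manifold restrict the fundamental groups of its exact fillings?}

\smallskip
\noindent \textbf{Q2} \textit{By Donaldson \cite{D1,D2}, for all large $k$ the class $k[\omega]$ is dual to a symplectic surface, and to the fiber of a Lefschetz pencil. In dimension four, is there a bound on the least such $k$ in terms of the degree? Is $k=1$ always enough for a surface?}

\smallskip
We answer all of these in the negative.

\begin{mthma}
Let $G$ be a finitely presented group and let $g\geq 5$. There is a closed symplectic $4$-manifold $(X,\omega)$ with $\pi_1(X)\cong G$ in which $[\omega]$ is Poincar\'e dual to a connected symplectic surface of genus $g$ and square $1$. In particular, every finitely presented group is the fundamental group of an integral symplectic $4$-manifold with
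\[ [\omega]^2=1 \qquad\text{and}\qquad K\cdot[\omega]=7 . \]
\end{mthma}

Without the condition on the degree this is Gompf's theorem \cite{Gompf}. His construction imposes relations by symplectic sums along tori, and each such sum contributes twice the area of the torus to $K\cdot[\omega]$. Theorem~A says that neither generators nor relations need to cost any area. The surface in it maps trivially on fundamental groups, so the Lefschetz hyperplane theorem fails for it as badly as it can. That symplectic surfaces dual to multiples of $[\omega]$ need not satisfy the Lefschetz theorem was known from Auroux's disconnected examples in $T^4$; see \cite{Giroux3}.

Our second theorem settles Question~2.

\begin{mthmb}
For every $k\geq 1$ there is an integral symplectic $4$-manifold $(X,\omega)$ with finite fundamental group, $[\omega]^2=1$ and $K\cdot[\omega]=7$, such that for $1\leq j\leq k$:
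\begin{enumerate}
\item no embedded symplectic surface, connected or not, is Poincar\'e dual to $j[\omega]$;
\item for any almost complex structure $J$ tamed by $\omega$, no $J$-holomorphic curve is Poincar\'e dual to $j[\omega]$, even if singular and multiple components are allowed.
\end{enumerate}
Moreover, every Lefschetz pencil on $X$, in any homology class, has genus greater than $k$.
\end{mthmb}

Duality is meant over $\R$ here, so the statement covers all integral lifts of $j[\omega]$. By T.-J. Li \cite{Li}, every class of positive area is represented by an immersed symplectic surface, and by an embedded one when the ambient dimension is at least six. The obstruction we use is a mod $p$ version of an invariant of B.-H. Li and T.-J. Li from the same paper, namely the rank of the cup product on $H^1$ evaluated on a class. In \cite{Li} it is applied to a sum of two tori, a class of square zero. Our task is to make this rank large on the symplectic class itself while the degree stays fixed.

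The last theorem is the counterpart of Theorem~A for fillings.

\begin{mthmc}
Let $g\geq 5$. Every finitely presented group is the fundamental group of an exact filling $W$ of $Y_{g,1}$ for which $\pi_1(\partial W)\to\pi_1(W)$ is trivial. The same holds for every contact manifold obtained from $Y_{g,1}$ by Legendrian surgeries, such as the Brieskorn homology sphere $\Sigma(2,11,23)$ with its Milnor fillable contact structure.
\end{mthmc}

In particular $b_1$ and $b_3$ are unbounded on the exact fillings of these manifolds. Akhmedov and Ozbagci \cite{AO} realized every finitely presented group by infinitely many Stein fillings of a contact manifold that depends on the group. The Stein fillings of a fixed contact manifold can be arbitrarily large \cite{BV1,BV2,DKP,BMV} and can have infinitely many fundamental groups \cite{OS}, even in the planar case \cite{Baykur}, but these groups always have bounded rank. In a strong filling one may change the group by summing along symplectic tori, whereas an exact filling has no closed symplectic surfaces. For conditions under which the Betti numbers of exact fillings \emph{are} bounded, see Li, Mak and Yasui \cite{LMY}.

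\medskip
The proofs have four ingredients.

\noindent \textbf{1.} \textit{Long factorizations.} For $g\geq5$, every element of $\Gamma_3^2\subset\Gamma_g^1$ can be completed to the boundary twist by positive Dehn twists (Proposition~\ref{absorb}). This is an adaptation of the commutator relation of Baykur, Korkmaz and Monden \cite{BKM}, in the form used in \cite{DKP,BMV}.

\noindent \textbf{2.} \textit{Shrinking the page.} When $n\geq g+2$, the twists in $\Delta$ can be spread along a long chain of curves so that each involves only seven consecutive curves. Legendrian surgeries and destabilizations then remove the chain one curve at a time (Proposition~\ref{shrink}). It follows that every Liouville domain embeds in a filling of $Y_{5,1}$, with control on the fundamental group (Theorem~\ref{embed}). For related embedding results on finite collections of Weinstein domains, see Lazarev \cite{Lazarev}.

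\noindent \textbf{3.} \textit{Handles along tori.} McDuff \cite{McDuff} found the first Liouville domains with disconnected boundary, and Geiges \cite{Geiges1} and Mitsumatsu \cite{Mitsumatsu} built others from hyperbolic torus bundles. We turn the latter into handles that can be attached along any collection of convex tori with two dividing curves each (Proposition~\ref{handle}). The modification is modeled on Smale's ``derived from Anosov'' construction \cite{Smale}; such flows were brought into Liouville geometry by Hozoori \cite{Hozoori}. Using one handle for each generator and one copy of $T^*T^2$ for each relation, we realize any finitely presented group as $\pi_1(W/\partial W)$ (Theorem~\ref{groups}).

\noindent \textbf{4.} \textit{Lagrangian tori.} The dual of a Lagrangian torus can be added to the symplectic class without changing the degree. We do this for many tori that are independent in the homology of the group.

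\smallskip
Section~\ref{Sec:embed} contains the first two steps and Section~\ref{Sec:groups} the third. In Section~\ref{Sec:final} we deduce the main theorems and describe what our method leaves open.

\section{Embedding Liouville domains in bounded degree} \label{Sec:embed}

A \emph{Liouville domain} is a compact $4$-manifold $W$, possibly disconnected, with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field $Z$ defined by $\iota_Z d\lambda=\lambda$ points outward along $\partial W$. It is an \emph{exact filling} of $(\partial W,\ker\lambda)$. We write $W/\partial W$ for the space obtained by collapsing the whole boundary to one point. When $W$ and $\partial W$ are connected, $\pi_1(W/\partial W)$ is the quotient of $\pi_1(W)$ by the normal closure of the image of $\pi_1(\partial W)$.

\begin{definition*}
An \emph{enlargement} of a Liouville domain $W$ is a Liouville domain $W'$, with an embedding of $W$ in its interior that is symplectic up to a positive constant factor, such that the collapse map $W'/\partial W'\to W/\partial W$ induces an isomorphism of fundamental groups.
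\end{definition*}

An enlargement of an enlargement is an enlargement. The goal of this section is:

\begin{thm}\label{embed}
Let $g\geq 5$. Every Liouville domain has an enlargement $W'$ which is an exact filling of $Y_{g,1}$, and for which $\pi_1(\partial W')\to\pi_1(W')$ is trivial.
\end{thm}

\subsection{Preliminaries} \

Let $S$ be a compact connected oriented surface with boundary, and $\Gamma(S)$ its mapping class group. We compose mapping classes from right to left. For $\Phi,\Psi\in\Gamma(S)$, write
\[ \Phi\preceq\Psi \]
if $\Phi^{-1}\Psi$ is a product, possibly empty, of positive Dehn twists along nonseparating curves. These products form a monoid that is invariant under conjugation. Hence $\preceq$ is transitive, inequalities can be multiplied, and deleting positive nonseparating twists from anywhere in a word makes it smaller. An inequality in a subsurface remains true in $S$.

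Let $A_1,A_2,\ldots$ be annuli plumbed in a row, so that $A_i\cap A_{i+1}$ is a square and all other pairs are disjoint. Their cores $c_1,c_2,\ldots$ form a chain. Put
\[ t_i=t_{c_i},\qquad S[i,j]=A_i\cup\cdots\cup A_j . \]
Thus $S[1,2h]\cong\Sigma_h^1$ and $S[1,2h+1]\cong\Sigma_h^2$. By the chain relation, the boundary multitwist of $S[1,k]$ is $(t_1\cdots t_k)^{k+1}$ for odd $k$ and $(t_1\cdots t_k)^{2k+2}$ for even $k$. We also use that $t_at_b(a)=b$ when $a$ and $b$ meet once. These and the other standard facts on mapping class groups used below can be found in \cite{FM}.

\begin{lemma}\label{cofinal}
Let $k\geq4$, and let $\Delta$ be the boundary multitwist of $S=S[1,k]$. For every $\Phi\in\Gamma(S)$ there is an $m\geq0$ with $\Phi\preceq\Delta^m$.
\end{lemma}

\begin{proof}
The chain relation gives $t_1\preceq\Delta$. As $\Delta$ is central, conjugation gives $t_a\preceq\Delta$ for every nonseparating curve $a$. Also $t_a^{-1}\preceq1$. These twists generate $\Gamma(S)$, since the genus is at least two.
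\end{proof}

Let $\OB(S,\Phi)$ denote the contact manifold supported by the open book $(S,\Phi)$. It depends only on the conjugacy class of $\Phi$. Write $Y\cob Y'$ if there is a cobordism from $Y$ to $Y'$ made of Weinstein $1$- and $2$-handles. We need the following well-known facts \cite{Giroux2,Etnyre}.

\begin{enumerate}[(a)]
\item Positive stabilization does not change $\OB(S,\Phi)$. Every closed connected contact $3$-manifold is $\OB(\Sigma_h^1,\Phi)$ for some $h\geq 2$ and some $\Phi$.
\item If $c$ is nonseparating, then $\OB(S,\Phi\, t_c)$ is obtained from $\OB(S,\Phi)$ by Legendrian surgery on a copy of $c$ in a page. So $\Phi\preceq\Psi$ implies $\OB(S,\Phi)\cob\OB(S,\Psi)$.
\item Attaching a band to the page, and extending the monodromy by the identity, amounts to attaching a Weinstein $1$-handle. So if $S\subset S'$ and every component of $S'\setminus S$ meets $\partial S'$, then $\OB(S,\Phi)\cob\OB(S',\Phi)$.
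\end{enumerate}

\begin{lemma}\label{weinstein}
Attaching a collar and Weinstein $1$- and $2$-handles to a Liouville domain gives an enlargement of it.
\end{lemma}

\begin{proof}
The result $W'=W\cup C$ is a Liouville domain. Turned upside down, the cobordism $C$ is built on $\partial W'$ with handles of index $2$ and $3$. So $C/\partial W'$ is simply connected, and collapsing it in $W'/\partial W'$ does not change the fundamental group. The quotient is $W/\partial W$.
\end{proof}

The contact manifold $Y_{g,n}$ is the Boothby--Wang circle bundle $\pi\colon Y\to\Sigma_g$ of Euler number $-n$ \cite{Gay,EO}. Its contact structure is the kernel of any connection form $\alpha$, with fibers of length one, such that $d\alpha$ is the pull-back of an area form of total area $n$. The next lemma is standard; compare \cite{Giroux3}.

\begin{lemma}\label{cut}
\begin{enumerate}
\item Let $W$ be an exact filling of $Y_{g,n}$. There is a closed symplectic $4$-manifold $(X,\omega)$ with a connected symplectic surface $\Sigma$ of genus $g$ and square $n$, dual to $[\omega]$, such that the complement of an open tubular neighborhood of $\Sigma$ is $W$, up to a constant factor in the symplectic form.
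\item Let $\Sigma\subset(X,\omega)$ be a connected symplectic surface of genus $g$ and square $n$ in a closed symplectic $4$-manifold, dual to a positive multiple of $[\omega]$. Then $\Sigma$ has arbitrarily small open tubular neighborhoods whose complements are exact fillings of $Y_{g,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing the circles in $Y\x\{1\}$ turns $(Y\x[1-\epsilon,1],d(r\alpha))$ into a symplectic disk bundle. Its zero section $\Sigma$ has area $n$ and square $n$. Let $\chi(r)$ be $0$ near $1-\epsilon$ and $1$ near $1$. Then $\tau=d(\chi r\alpha)$ extends over $\Sigma$ and has integral one on each fiber, so it is a Thom form.

(1) The completion of $W$ has an end $(Y\x[r_0,\infty),r\alpha)$ disjoint from $W$. Rescale so that $r_0<1-\epsilon$, cut at $r=1$, and collapse the circles. Then $\omega-\tau$ is exact, so $[\omega]$ is dual to $\Sigma$.

(2) Rescale so that $[\omega]$ is dual to $\Sigma$. By the symplectic neighborhood theorem, $\Sigma$ has a neighborhood as above. Write $\omega-\tau=d\beta$. Near $\Sigma$ the form $\beta$ is closed, so after subtracting an exact form we may assume that it equals $\pi^*\beta_0$ there, with $\beta_0$ a closed form on $\Sigma$. Now $\chi r\alpha+\beta$ is a primitive of $\omega$ on $X\setminus\Sigma$. On a level $r$ close to $1$ it restricts to $r(\alpha+\pi^*\beta_0/r)$, a positive multiple of a connection form with the same curvature as $\alpha$.
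\end{proof}

\subsection{A boundary twist that dominates a mapping class group} \

\begin{proposition}\label{absorb}
Let $g\geq5$, and let $\delta$ be the boundary of $S[1,2g]$. For every $\Psi\in\Gamma(S[1,7])$,
\[ \Psi\cdot t_1t_2\cdots t_{2g}\ \preceq\ t_\delta \qquad\text{in } \Gamma(S[1,2g])=\Gamma_g^1 . \]
\end{proposition}

\begin{proof}
Let $d,e$ be the boundary curves of $S[1,7]$. They are disjoint from $c_7$, and each meets $c_8$ once. Put $\iota_k=t_k\cdots t_1t_1\cdots t_k$. The braid relations imply that $\iota_k$ commutes with $t_1,\ldots,t_{k-1}$ and that $(t_1\cdots t_k)^{k+1}=(t_1\cdots t_{k-1})^k\,\iota_k$. Together with the chain relations this gives
\begin{equation}\label{delta}
t_\delta=(t_dt_e\,\iota_8\iota_9\cdots\iota_{2g})\,(t_dt_e\,\iota_8\iota_9\cdots\iota_{2g}).
\end{equation}
Consider the element
\[ f=\iota_8\cdot t_8t_dt_7t_8 , \]
which is the analogue of $\phi_{12}$ in \cite[Section~3.1]{BMV}. In the first bracket of \eqref{delta} keep $\iota_8$ and one letter $t_8$ of $\iota_9$. In the second keep $t_d$, the last two letters of $\iota_8$, and the second half of $\iota_{2g}$. Deleting everything else shows that
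\begin{equation}\label{fdelta}
f\cdot t_1\cdots t_{2g}\preceq t_\delta .
\end{equation}

The curves $d,c_8,c_7$ form a chain, so $t_8t_dt_7t_8$ exchanges $d$ and $c_7$. Away from a collar of the boundary of $S[1,8]$, the element $t_dt_e\iota_8=(t_1\cdots t_8)^9$ is the hyperelliptic involution of $S[1,8]$, which exchanges $d$ and $e$. So $\iota_8(d)=e$, while $\iota_8(c_7)=c_7$. Therefore
\[ f(d)=c_7,\qquad f(c_7)=e . \]
Let $u=t_dt_7^{-1}$ and $v=t_dt_et_7^{-2}$. Then $fuf^{-1}=t_7t_e^{-1}$. Since $t_d,t_e,t_7$ commute,
\[ f=v^m\cdot(u^{-m}fu^m) \]
for all $m$. The second factor is a product of positive nonseparating twists, so $v^m\preceq f$.

From $(t_1\cdots t_7)\,t_7^2\preceq(t_1\cdots t_7)^8=t_dt_e$ we get $t_1\cdots t_7\preceq v$, and hence $t_dt_e\preceq v^8$. By Lemma~\ref{cofinal}, for some $m$ we have
\[ \Psi\preceq(t_dt_e)^m\preceq v^{8m}\preceq f . \]
Now apply \eqref{fdelta}.
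\end{proof}

\subsection{Shrinking the page} \

\begin{lemma}\label{shift}
Let $N\geq7$, and let $\Phi=\Phi_1\Phi_2\cdots\Phi_{N-6}\in\Gamma(S[1,N])$, where $\Phi_i$ is supported in $S[i,i+6]$. Then $\OB(S[1,N],\Phi)\cob\OB(S[1,7],\Psi)$ for some $\Psi$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=7$ being trivial. Let $N\geq8$ and $\rho=t_1t_2\cdots t_8$. Then $\rho(c_i)=c_{i+1}$ for $1\leq i\leq7$, so $\rho$ carries $S[1,7]$ to $S[2,8]$ up to isotopy. Hence $\Phi_1'=\rho\,\Phi_1\rho^{-1}$ is supported in $S[2,8]$, and
\[ \Phi\ \preceq\ \rho\,\Phi=\Phi_1'\cdot t_1\cdot t_2\cdots t_8\cdot\Phi_2\cdots\Phi_{N-6}. \]
Every factor on the right other than $t_1$ is supported in $S[2,N]$. The surface $S[1,N]$ is obtained from $S[2,N]$ by attaching a band, over which $c_1$ runs once. So, up to conjugation, $(S[1,N],\rho\,\Phi)$ is a positive stabilization of the open book with page $S[2,N]$ and monodromy
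\[ (\Phi_1'\,t_2\cdots t_8\,\Phi_2)\cdot\Phi_3\cdots\Phi_{N-6}. \]
The bracket is supported in $S[2,8]$. This monodromy satisfies the hypothesis for a chain of length $N-1$, and we conclude by (a) and (b).
\end{proof}

\begin{proposition}\label{shrink}
If $g\geq1$ and $n\geq g+2$, then $Y_{g,n}\cob\OB(S[1,7],\Psi)$ for some $\Psi$.
\end{proposition}

\begin{proof}
Let $r=n-2$ and $S=S[1,6r+1]$. We will embed $\Sigma_g^n$ in $S$ so that each of its boundary curves lies in one of the subsurfaces
\[ U_j=S[6j-5,6j+1],\qquad 1\leq j\leq r. \]
For $0\leq j\leq r$ let $m_j=c_{6j+1}$. This curve divides $A_{6j+1}$ into two annuli $E_j^-$ and $E_j^+$. Let $Q_j$ be the closure of $U_j\setminus(E_{j-1}^-\cup E_j^+)$. Since $U_j\cap U_{j+1}=A_{6j+1}$, the surfaces $E_0^-,Q_1,\ldots,Q_r,E_r^+$ cover $S$ and have disjoint interiors.

The surface $U_j$ has genus three. The union $m_{j-1}\cup m_j$ does not separate it, because each of the two curves is met once by a curve of the chain that misses the other. So cutting $U_j$ along both gives a connected surface of genus one. We obtain $Q_j$ from it by discarding two annuli, each attached to the rest along a single arc. Thus $Q_j$ is connected of genus one, and $m_{j-1}$ and $m_j$ are two of its boundary circles.

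Choose a connected subsurface $P_j\subset Q_j$ whose boundary consists of $m_{j-1}$, $m_j$ and one curve $\delta_j$ in the interior of $Q_j$. Take it of genus one if $j\leq g$ and of genus zero otherwise. The union $P=P_1\cup\cdots\cup P_r$ is connected, has genus $g$, and has the $n$ boundary curves $m_0,\delta_1,\ldots,\delta_r,m_r$. Each $Q_j\setminus P_j$ is connected, since its frontier in $Q_j$ is the single curve $\delta_j$, and it meets $\partial S$. The annuli $E_0^-$ and $E_r^+$ also meet $\partial S$. So every component of $S\setminus P$ meets $\partial S$, and (c) gives
\[ Y_{g,n}\ \cob\ \OB\big(S,\ t_{m_0}t_{\delta_1}t_{\delta_2}\cdots t_{\delta_r}t_{m_r}\big). \]
As $m_0\subset U_1$, $\delta_j\subset U_j$ and $m_r\subset U_r$, Lemma~\ref{shift} applies.
\end{proof}

\subsection{The embedding theorem} \

To apply Proposition~\ref{shrink} we need many boundary components. We get them by replacing a surface dual to $[\omega]$ with one dual to a multiple of $[\omega]$.

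\begin{lemma}\label{raise}
Let $h\geq1$. Every exact filling $W$ of $Y_{h,1}$ has an enlargement that is an exact filling of $Y_{g',n'}$, for some $g'\geq1$ and $n'\geq g'+2$.
\end{lemma}

\begin{proof}
Let $(X,\omega)$ and $\Sigma$ be given by Lemma~\ref{cut}(1). Choose a complex structure on $\Sigma$. Identify a small neighborhood of $\Sigma$ with a neighborhood of the zero section in a holomorphic line bundle $L$ of degree one, so that along $\Sigma$ the fibers are tangent to the oriented symplectic normal planes. Then $\omega$ tames the complex structure along $\Sigma$, and hence near $\Sigma$.

Let $m=2h$. The bundle $L^m$ has no base points, so it has a holomorphic section $\sigma$ with $m$ simple zeros. For small $\epsilon>0$, the curve
\[ \Sigma'=\{w\in L \mid w^m=\epsilon\,\sigma\} \]
is smooth and symplectic, and is disjoint from $W$. It represents $m[\Sigma]$, so its square is $n'=m^2$. It is an $m$-fold cover of $\Sigma$, totally ramified over $m$ points. Therefore it is connected, $\pi_1(\Sigma')\to\pi_1(\Sigma)$ is onto, and its genus satisfies $2g'-2=m(2h-2)+m(m-1)=2m^2-3m$. This gives $g'=n'-3h+1\leq n'-2$.

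By Lemma~\ref{cut}(2), the complement $W'$ of a small neighborhood of $\Sigma'$ is an exact filling of $Y_{g',n'}$ containing $W$. The groups $\pi_1(W'/\partial W')$ and $\pi_1(W/\partial W)$ are the quotients of $\pi_1(X)$ by the normal closures of the images of $\pi_1(\Sigma')$ and $\pi_1(\Sigma)$. These images agree, so $W'$ is an enlargement of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
We enlarge the given domain several times, using Lemma~\ref{weinstein} at each occurrence of $\cob$. First attach $1$-handles to make the boundary, and hence the domain, connected. By (a), the boundary is $\OB(S[1,2k],\Phi)$ with $k\geq2$. By Lemma~\ref{cofinal}, for some $m$ and all large $h$,
\[ \Phi\preceq(t_1\cdots t_{2k})^{m(4k+2)}\preceq(t_1\cdots t_{2h})^{4h+2}. \]
So $\OB(S[1,2k],\Phi)\cob Y_{h,1}$ by (c) and (b). Lemma~\ref{raise} then gives an enlargement with boundary $Y_{g',n'}$, where $n'\geq g'+2$. Finally, Proposition~\ref{shrink}, (c), (b) and Proposition~\ref{absorb} give
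\begin{align*}
Y_{g',n'}&\cob\OB(S[1,7],\Psi)\cob\OB(S[1,2g],\Psi)\\
&\cob\OB(S[1,2g],\Psi\,t_1\cdots t_{2g})\cob Y_{g,1}.
\end{align*}

In the third of these four cobordisms, $2$-handles are attached along copies of $c_1,\ldots,c_{2g}$ in nearby pages. These curves generate the fundamental group of the page, which surjects onto that of the open book. So this cobordism is simply connected, and once it is attached, the fundamental group of the boundary maps trivially to that of the domain. The last cobordism has only $2$-handles, so its fundamental group is generated by that of its lower end. Hence $\pi_1(\partial W')\to\pi_1(W')$ is trivial.
\end{proof}

\section{Liouville domains with prescribed groups} \label{Sec:groups}

For a Weinstein domain $W$ the space $W/\partial W$ is simply connected, so Theorem~\ref{embed} produces only trivial groups from it. In this section we construct Liouville domains for which $\pi_1(W/\partial W)$ is arbitrary.

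\subsection{Handles along tori} \

Call a torus in a contact $3$-manifold \emph{simple} if it is convex and its dividing set consists of two essential curves. We use three facts from convex surface theory \cite{Giroux1,Geiges2}. First, the oriented characteristic foliation of a closed oriented surface determines the germ of the contact structure along it. Second, any foliation that is divided by the dividing set of a convex surface becomes the characteristic foliation after an isotopy of the surface within a given neighborhood. Third, a torus whose characteristic foliation is linear with closed leaves becomes simple after a small perturbation.

\begin{proposition}\label{handle}
Let $B$ be a Liouville domain, and let $T_1,\ldots,T_\ell\subset\partial B$, $\ell\geq1$, be disjoint cooriented simple tori. There is a compact connected $3$-manifold $M_0$, bounded by $\ell$ tori, such that
\[ B\cup\big(M_0\x[-1,1]\big) \]
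is a Liouville domain, where $\partial M_0\x[-1,1]$ is glued to a tubular neighborhood of $T_1\cup\cdots\cup T_\ell$ with the interval pointing along the coorientations. It contains $B$ symplectically, and the contact structure on $\partial B$ is unchanged away from the tori.
\end{proposition}

\begin{proof}
\textit{The torus bundle.} Take a matrix in $SL(2,\Z)$ with eigenvalues $e^{\pm\tau}$, $\tau>0$, which has at least $\ell$ fixed points on the torus. A high even power of any hyperbolic matrix will do. In linear coordinates $x,y$ along its eigenlines, its mapping torus is
\[ M=(T^2\x\R)\,/\,(x,y,t)\sim(e^{-\tau}x,e^{\tau}y,t+\tau). \]
On $M\x\R$, with $s$ the last coordinate, consider the form from \cite{Geiges1,Mitsumatsu}:
\[ \lambda=s\,e^t dx+e^{-t}dy . \]
Then $d\lambda$ is symplectic, and the Liouville field is $2s\,\partial_s-\partial_t$.

\smallskip
\noindent\textit{Making $\ell$ orbits repelling.} Each fixed point $(x_0,y_0)$ gives a circle in $M$. The functions $u=e^t(x-x_0)$, $v=e^{-t}(y-y_0)$ and $t\in\R/\tau\Z$ are coordinates on a thin solid torus $u^2+v^2\leq4\epsilon^2$ around it. We take $\ell$ disjoint such solid tori. Over each of them,
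\begin{align*}
\lambda&=s\,du+dv+(v-su)\,dt,\\
d\lambda&=ds\wedge du+(dv-s\,du-u\,ds)\wedge dt .
\end{align*}
Let $\chi$ be a nonincreasing function that is $1$ on $[0,2\epsilon^2]$ and $0$ on $[3\epsilon^2,\infty)$. Put $\kappa(u,v)=\frac32\,u\,\chi(u^2+v^2)$ on each solid torus, and extend $\kappa$ by zero to $M$. Note that $\kappa_u\leq\frac32$. Define
\[ \lambda'=\lambda-d(s\kappa). \]
Solving $\iota_Z d\lambda=\lambda'$ over the solid tori gives
\begin{align*}
Z={}&s\,(2-\kappa_u-s\kappa_v)\,\partial_s+(\kappa-u+su\kappa_v)\,\partial_u\\
&+\big(v+s(\kappa-u\kappa_u)\big)\,\partial_v+(s\kappa_v-1)\,\partial_t .
\end{align*}
In particular $ds(Z)$ has the sign of $s$ on all of $M\x(-\eta,\eta)$, for some $\eta>0$. Where $u^2+v^2\leq2\epsilon^2$, the formula reduces to
\[ Z=\tfrac12 s\,\partial_s+\tfrac12u\,\partial_u+v\,\partial_v-\partial_t . \]
Let $M_0$ be the complement in $M$ of the $\ell$ open solid tori $u^2+v^2<\epsilon^2$. It is connected. The field $Z$ points into $M_0\x(-\eta,\eta)$ along $U=\partial M_0\x(-\eta,\eta)$. So $\lambda'$ restricts to a contact form on $U$.

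\smallskip
\noindent\textit{The attaching tori are simple.} On a component of $\partial M_0\x\{0\}$, write $u=\epsilon\cos\theta$ and $v=\epsilon\sin\theta$. There $\lambda'$ restricts to $dv+v\,dt=\epsilon\beta$, where $\beta=\cos\theta\,d\theta+\sin\theta\,dt$. We have
\[ \cos\theta\,d\beta+\beta\wedge d(\cos\theta)=d\theta\wedge dt . \]
Thus $\beta+\cos\theta\,dz$ is a contact form on $T^2\x\R$, invariant under translation in $z$, that induces the same characteristic foliation. So the torus is convex, and it is divided by the two curves $\cos\theta=0$.

\smallskip
\noindent\textit{Gluing.} Coorient the components of $\partial M_0\x\{0\}\subset U$ by $\partial_s$. The contact orientations then orient these tori and the $T_i$. Any two oriented simple tori are related by an orientation-preserving diffeomorphism that matches their positive and negative regions. After an isotopy of the $T_i$ we can therefore match the oriented characteristic foliations. Decreasing $\eta$, we obtain a contact embedding $\psi\colon U\to\partial B$ that takes $\partial M_0\x\{0\}$ to $\bigcup T_i$. It preserves the coorientations of the contact planes and of the tori.

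Decrease $\eta$ once more, and multiply $\lambda'$ by a large constant, which does not change $Z$. Then $\psi_*(\lambda'|_U)$ extends to a contact form on $\partial B$ that is everywhere larger than the given one. This form is induced on the boundary of a domain $B'\supset B$ in the completion of $B$, and $B'\setminus B$ is a collar. Glue $M_0\x(-\eta,\eta)$ to $B'$ by $\psi$, using the collars given by the two Liouville flows. The Liouville forms fit together smoothly. Now take
\[ B'\cup\big(M_0\x[-\eta/2,\eta/2]\big). \]
Its boundary consists of a part of $\partial B'$ and the faces $s=\pm\eta/2$. The Liouville field points outward along each of them, and hence along the boundary after the corners are rounded.
\end{proof}

\subsection{Realizing a presentation} \

\begin{thm}\label{groups}
Let $G$ be a finitely presented group, and let $(a_1,b_1),\ldots,(a_N,b_N)$, $N\geq0$, be pairs of commuting elements of $G$. There are a Liouville domain $W$, a finite $2$-complex $P$ with $\pi_1(P)=G$, and a map $\varphi\colon W/\partial W\to P$ such that:
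\begin{enumerate}
\item $\varphi$ induces an isomorphism of fundamental groups;
\item the interior of $W$ contains disjoint Lagrangian tori $L_1,\ldots,L_N$, and $\varphi$ takes a basis of $\pi_1(L_i)$ to $(a_i,b_i)$, up to simultaneous conjugation.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a finite presentation of $G$ with at least one generator, in which all $a_i,b_i$ are among the generators and all relators are nonempty words. By adding relators $xx^{-1}$, we may assume that every generator occurs in some relator. Let $P$ be the presentation complex, with one more $2$-cell attached along $[a_i,b_i]$ for each $i$. That cell defines a map $j_i\colon S^1\x S^1\to P$. We use two kinds of Liouville domains as blocks. In the boundary of each block we mark disjoint cooriented tori, labeled by generators.

\smallskip
\noindent\textit{A block for each relator.} For a relator $R=x_{1}^{\epsilon_1}\cdots x_{\ell}^{\epsilon_\ell}$, where the $x_k$ are generators, not necessarily distinct, and $\epsilon_k=\pm1$, take the unit disk bundle $T^2\x D^2\subset T^*T^2$. Choose points $p_1,\ldots,p_\ell\in\partial D^2$ of rational slope, in counterclockwise order. Label $T^2\x\{p_k\}$ by $x_k$. Coorient it counterclockwise if $\epsilon_k=1$, and clockwise otherwise.

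\smallskip
\noindent\textit{A block for each pair.} Let $F=\Sigma_1^1$, and let $c,\gamma\subset F$ be simple closed curves meeting once. Orient $\gamma$, and use it to coorient $c$. Choose a Liouville form on $F$ whose integral over $c$ is zero. For the pair $(a_i,b_i)$ take $F\x F$, with its corners rounded. Label $c\x\partial F$ by $a_i$ and $\partial F\x c$ by $b_i$. These tori are disjoint. Let $L_i$ be the Lagrangian torus $\gamma\x\gamma$.

\smallskip
On each marked torus, the Liouville form restricts to a closed nowhere vanishing form with commensurable periods. So the characteristic foliation is linear with closed leaves, and we may perturb the marked tori to be simple. Start with the disjoint union of all blocks. For each generator $x$ in turn, apply Proposition~\ref{handle} to the collection of all tori labeled $x$, which attaches a handle $M_x\x[-1,1]$. Let $W$ be the resulting Liouville domain.

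Let $Q\subset W/\partial W$ be the image of the handles. It is the wedge of the spaces $(M_x\x[-1,1])/(M_x\x\{\pm1\})$. Projection to the intervals defines a map $\varphi$ from $Q$ to the $1$-skeleton of $P$. Since each $M_x$ is connected, $\varphi$ identifies $\pi_1(Q)$ with the free group on the generators. The space $W/\partial W$ is obtained by gluing each block $B$ to $Q$ along a map $\partial B\to Q$. The composite of this map with $\varphi$ is the Pontryagin--Thom map of the labeled tori. In particular it sends a loop to the word spelled by its signed crossings with these tori.

We claim that $\varphi$ extends over each block as a map to $P$. For the block of $R$, the map on $T^2\x\partial D^2$ is homotopic to the projection to $\partial D^2$ followed by the attaching map of the cell of $R$, so it extends. For the block of $(a_i,b_i)$, let $\mu\colon F\to S^1$ be the Pontryagin--Thom map of $c$. It sends $\partial F$ to the base point. The map on $\partial(F\x F)$ is homotopic to the restriction of $j_i\circ(\mu\x\mu)$, so it has an extension homotopic to $j_i\circ(\mu\x\mu)$. This defines $\varphi$ on $W/\partial W$. As $\mu$ has degree one on $\gamma$, statement (2) holds.

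For each block, $\partial B$ is connected and $\pi_1(\partial B)\to\pi_1(B)$ is onto. By van Kampen's theorem, the free group $\pi_1(Q)$ surjects onto $\pi_1(W/\partial W)$. Each relator $R$ is in the kernel, since it is spelled by the boundary of a disk $\{pt\}\x D^2$ in its block. So we get a surjection $G\to\pi_1(W/\partial W)$. Its composite with $\varphi_*$ is the identity of $G$, which proves (1).
\end{proof}

\section{Proofs of the main theorems and final remarks} \label{Sec:final}

\subsection{Proofs of Theorems~A, B and C} \

\begin{proof}[Proof of Theorem~C]
Let $W$ be given by Theorem~\ref{groups}, and let $W'$ be its enlargement from Theorem~\ref{embed}. Since $\pi_1(\partial W')$ maps trivially,
\[ \pi_1(W')\cong\pi_1(W'/\partial W')\cong\pi_1(W/\partial W)\cong G . \]
Further Weinstein $2$-handles are attached along curves that are null-homotopic in $W'$. So they change neither the group nor the triviality of the map from the boundary. Finally, the Milnor open book of the function $z$ on $x^2+y^{11}+z^{23}=0$ has page $S[1,10]$ and monodromy $(t_1\cdots t_{10})^{23}=t_\delta\,t_1\cdots t_{10}$. By (b), it is obtained from $Y_{5,1}$ by ten Legendrian surgeries.
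\end{proof}

\begin{proof}[Proof of Theorem~A]
Close up the filling $W'$ of $Y_{g,1}$ by Lemma~\ref{cut}(1), to get $(X,\omega)$ and $\Sigma$. The group $\pi_1(X)$ is the quotient of $\pi_1(W')$ by the meridian of $\Sigma$, which is already trivial. So $\pi_1(X)\cong G$. The adjunction formula gives $K\cdot[\omega]=2g-3$.
\end{proof}

Theorem~B needs two more observations. The first is familiar from the theory of Lagrangian fibrations.

\begin{lemma}\label{tori}
Let $L_1,\ldots,L_N$ be disjoint oriented Lagrangian tori in an integral symplectic $4$-manifold $(X,\omega_0)$. Then $X$ has an integral symplectic form $\omega$ of the same degree such that $[\omega]-[\omega_0]$ is dual to $\sum[L_i]$.
\end{lemma}

\begin{proof}
The $L_i$ have disjoint neighborhoods $T^2\x D^2$ on which $\omega_0=dp_1\wedge d\theta_1+dp_2\wedge d\theta_2$. On each, choose a Thom form of the shape $b(p_1,p_2)\,dp_1\wedge dp_2$, and let $\zeta$ be the sum of these. Then $\omega_0\wedge\zeta=0$ and $\zeta\wedge\zeta=0$. So $(\omega_0+t\zeta)^2=\omega_0^2$ for all $t$. Hence $\omega=\omega_0+\zeta$ is symplectic, with the same volume and canonical class as $\omega_0$. Finally $K\cdot[L_i]=0$, because $TX|_{L_i}$ is the complexification of $TL_i$.
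\end{proof}

By a $J$-holomorphic curve we mean a finite collection of simple $J$-holomorphic maps $u_\nu\colon C_\nu\to X$ from closed connected Riemann surfaces, with distinct images and with multiplicities $m_\nu\geq1$. Its class is $A=\sum m_\nu A_\nu$, where $A_\nu=(u_\nu)_*[C_\nu]$.

\begin{lemma}\label{genus}
Let $(X,\omega)$ be integral and let $J$ be tamed by $\omega$. If a $J$-holomorphic curve is dual to $j[\omega]$, then the genera $g_\nu$ of the $C_\nu$ satisfy
\[ 2\sum g_\nu\ \leq\ j\,K\cdot[\omega]+(j^2+2j)\,[\omega]^2 . \]
\end{lemma}

\begin{proof}
Each area $\omega(A_\nu)$ is a positive integer, and $\sum m_\nu\,\omega(A_\nu)=j[\omega]^2$. So both $\sum m_\nu$ and $\sum\omega(A_\nu)$ are at most $j[\omega]^2$. The adjunction inequality and positivity of intersections \cite[Appendix~E]{MS} give
\[ 2g_\nu-2\leq K\cdot A_\nu+A_\nu^2,\qquad m_\nu A_\nu^2\leq A_\nu\cdot A=j\,\omega(A_\nu). \]
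Multiply the first inequality by $m_\nu$, use the second, and sum over $\nu$:
\[ 2\sum m_\nu g_\nu\ \leq\ K\cdot A+j\sum\omega(A_\nu)+2\sum m_\nu . \]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Choose $N$ with $2N>k^2+9k$, and a prime $p>k$. Let $G=(\Z/p)^{2N}$, with basis $a_1,b_1,\ldots,a_N,b_N$. Take $W$, $P$, $\varphi$ and $L_1,\ldots,L_N$ from Theorem~\ref{groups}, and orient $L_i$ by the basis in that theorem. As in the proof of Theorem~A, embed $W$ in a closed manifold $(X,\omega_0)$ in which $[\omega_0]$ is dual to a symplectic surface $\Sigma$ of genus $5$ and square $1$, disjoint from $W$. Collapsing the complement of $W$ and applying $\varphi$ gives a map $\varphi\colon X\to P$. It is an isomorphism on fundamental groups and is constant on $\Sigma$. By Lemma~\ref{tori}, there is an integral symplectic form $\omega$ on $X$, of degree $(1,7)$, whose class is dual to $[\Sigma]+\sum[L_i]$.

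Let $1\leq j\leq k$, and let $A\in H_2(X;\Z)$ be any class dual to $j[\omega]$ over $\R$. It differs from $j([\Sigma]+\sum[L_i])$ by a torsion class. As $P$ is a $2$-complex, $H_2(P;\Z)$ has no torsion. Therefore
\[ \varphi_*A=j\sum\varphi_*[L_i]. \]
For $\xi,\xi'\in H^1(P;\F_p)=\operatorname{Hom}(G,\F_p)$, it follows that
\[ \langle\varphi^*\xi\smile\varphi^*\xi',A\rangle=j\sum_{i=1}^N\big(\xi(a_i)\xi'(b_i)-\xi(b_i)\xi'(a_i)\big). \]
Since $p$ does not divide $j$, this bilinear form has rank $2N$.

Suppose that $A=\sum m_\nu A_\nu$ is the class of a $J$-holomorphic curve. Then the form is a sum of forms pulled back from the spaces $H^1(C_\nu;\F_p)$, so its rank is at most $2\sum g_\nu$. By Lemma~\ref{genus},
\[ 2N\leq2\sum g_\nu\leq j^2+9j, \]
contrary to the choice of $N$. This proves (2). An embedded symplectic surface is $J$-holomorphic for some tamed $J$, so (1) follows.

Lastly, the fundamental group of a fiber of any Lefschetz pencil surjects onto $\pi_1(X)=G$, which needs $2N$ generators. So the genus of the pencil is at least $N>k$.
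\end{proof}

\subsection{Remarks and open questions} \

We have not shown that our manifolds are minimal, but the phenomena do not come from blow-ups. Let $X$ have degree $(1,7)$, and suppose that $\pi_1(X)$ is neither trivial nor a surface group, so that $X$ is not rational or ruled. Blow down exceptional spheres, of areas $e_i\geq1$, to reach a minimal model. It is integral of degree $(1+\sum e_i^2,\ 7-\sum e_i)$. The second number is nonnegative by the work of Taubes and Liu \cite{Taubes,Liu}, so the first is at most $50$. Spherical classes do not contribute to the bilinear form in the proof of Theorem~B. So that proof, with a larger $N$, also gives \emph{minimal} examples of bounded degree.

Some positivity of $K\cdot[\omega]$ is needed in Theorem~A. If $K\cdot[\omega]\leq0$, then $X$ is rational or ruled, or $K$ is torsion \cite{Taubes,Liu}. In the latter case $b_1(X)\leq4$ by Bauer and Li \cite{Bauer,Li2}. Since $K\cdot[\omega]$ is odd when $[\omega]^2=1$, the only values left undecided for this volume are $1$, $3$ and $5$. We do not know where the threshold lies. The natural guess is the one found for Euler characteristics in \cite{BMV}.

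\begin{question}
Does $Y_{g,n}$ have exact fillings with every finitely presented fundamental group whenever $n\leq2g-4$?
\end{question}

The obstruction in Theorem~B comes from the fundamental group, and we have no bound on the Euler characteristics of the examples as $k$ grows. Our method therefore does not decide either part of the following.

\begin{question}
Is the least $k$ for which $k[\omega]$ is dual to a symplectic surface bounded in terms of the degree when $X$ is simply connected? Is it bounded, for all $X$, in terms of the degree together with $c_1^2$ and $c_2$?
\end{question}

\end{document}
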